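\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\sS}{\mathscr S}
\newcommand{\bp}{\mathbf p}
\newcommand{\dd}{{\rm d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\title[Viscoelastic thin-walled beams with memory]{Viscoelastic thin-walled beams with memory: dimension reduction without compatibility conditions or strain gradients}
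\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the one-dimensional limit of frame-indifferent Kelvin--Voigt viscoelasticity in a clamped thin-walled beam, for arbitrary elasticity and viscosity tensors. The limit is a uniquely solvable system with an explicit memory kernel. The kernel vanishes, and the model of Friedrich and Machill is recovered, exactly when the two tensors have the same optimal lateral strains. The result extends to inextensible regimes, up to a sharp threshold for the energy scaling, and to initial data that are not well prepared. Under growth conditions that allow infinite energy at total compression, no strain-gradient term is needed: every sufficiently accurate minimizing movement of the simple material converges. The proof uses outer variations adapted to the deformed beam.
\end{abstract}

\maketitle

\section{Introduction}

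The motion of a viscoelastic beam is governed by a three-dimensional system in which both the elastic and the viscous stress are nonlinear. When the beam is thin, one would like to replace this system by equations on its axis, and to justify the replacement.

For elastic bodies this programme rests on the rigidity estimate of {\sc Friesecke, James, and M\"uller} \cite{FJM02}, which led to a hierarchy of plate theories \cite{FJM06}. Thin-walled beams, of width $h$ and height $\delta\ll h$, were treated by {\sc Freddi, Mora, and Paroni} \cite{FMP1,FMP2}. For strains of order $\eps\ll\delta$, the limit depends on $r=\lim\eps/\delta^2$. It is linear for $r=0$, of von K\'arm\'an type for $0<r<\infty$, and constrained for $r=\infty$.

We study the corresponding quasistatic evolution in the Kelvin--Voigt rheology,
\begin{equation}\label{pde}
-{\rm div}\big(\partial_FW(\nabla w)-\zeta\,{\rm div}\,\partial_ZP(\nabla^2w)+\partial_{\dot F}\mathcal R(\nabla w,\partial_t\nabla w)\big)=f^{3D}e_3 .
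\end{equation}
Here $W$ is the stored energy, $P$ is a strain-gradient energy with weight $\zeta\ge0$, and the dissipation potential $\mathcal R$ is frame indifferent in the sense of \cite{Ant}. Following \cite{MOS}, we regard \eqref{pde} as a gradient flow for a dissipation distance $D$, with $\mathcal R(F,\dot F)=\lim_{s\to0}D^2(F+s\dot F,F)/(2s^2)$.

A one-dimensional limit of \eqref{pde} was derived by {\sc Friedrich and Machill} \cite[Theorem 2.3]{FM}, after related work on plates and ribbons \cite{FK20,FM22}. They prove convergence along a subsequence under four hypotheses. The elasticity and viscosity tensors satisfy a compatibility condition (H), which essentially requires zero Poisson ratio. The parameter $r$ is finite. The weight $\zeta$ is large enough to make the strain uniformly small. The initial data are well prepared, that is, their energies converge.

Theorem \ref{main} below removes the first and the last hypothesis. It replaces the second by $h^2\eps/\delta^2\to0$, which cannot be weakened (Proposition \ref{sharp}). It relaxes the third, and under natural growth conditions it allows $\zeta=0$. The limit is unique, so the whole sequence converges. For $r<\infty$ and the initial data of \cite{FM}, the displacements $\xi_1,\xi_2,\xi_3$ of the axis and the twist $\theta$ solve
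\begin{equation}\label{intro1d}
\begin{gathered}
n_1'=0,\qquad n_2''=0,\qquad n_3''-r(n_1\xi_3')'=f,\qquad n_4'=0,\\
n(t)=\A_Wk(t)+\A_D\,\partial_tk(t)+\int_0^t\mathsf K(t-s)\,\partial_tk(s)\,\dd s,\qquad k=\big(\xi_1'+\tfrac r2|\xi_3'|^2,\ \xi_2'',\ \xi_3'',\ \theta'\big).
\end{gathered}
\end{equation}
Without the integral, this is the system of \cite{FM}. The kernel $\mathsf K$ is a finite sum of exponentials. For isotropic materials it vanishes if and only if the elastic and the viscous Poisson ratios agree. Whenever $\mathsf K\ne0$, the conclusion of \cite{FM} fails for suitable data (Theorem \ref{memory}). For $r=\infty$ the axis becomes inextensible, and once $h\eps/\delta^2$ is at least of order one, the classical lateral--torsional coupling $\theta\xi_3''$ appears.

In the linear theory, memory created by dimension reduction is well known; see {\sc Licht} \cite{Licht} and \cite{TOLW}, where it is described by an additional state variable. The closest nonlinear result is due to {\sc Neukamm and Richter} \cite{NR}. They treat general tensors for rods with a fixed shape of cross-section in the bending regime. They keep the correctors as part of the state and pass to strain variables to obtain a gradient flow in a Hilbert space, and we use both devices. Their rod is clamped at one end, their data are well prepared, and their energy contains second and third gradients. They state as an open problem the justification of such limits without strain gradients, which are also used in \cite{FK20,FM,BFM}. We resolve this problem for thin-walled beams, at the level of approximate minimizing movements.

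Our main tool is a family of competitors $y+s\,\psi\circ y$, where $\psi$ is a vector field on the deformed configuration. Such outer variations go back to {\sc Ball} \cite{Ball} and were applied to equilibria of thin bodies in \cite{MS,DM}. We build $\psi$ on a smooth rod approximating $y$ and extend it by Whitney's theorem. A bound on $\nabla^2\psi$ then replaces all pointwise control of $\nabla y$. As in \cite{BFM}, we pass to the limit in the equation itself. An energy argument in the spirit of \cite{SS} is needed only for strong convergence.

Some questions remain open. We do not prove that time-continuous solutions exist for $\zeta=0$; the time-discrete solutions considered here always do. We do not identify the limit beyond the threshold $h^2\eps/\delta^2\to0$. We also exclude the inextensible beam that is pulled taut, and large rotations.

Section \ref{s2} contains the models and the results, and Section \ref{s3} the facts we need about gradient flows. Compactness is proved in Section \ref{s4}, and both models are examined in Section \ref{s5}. The competitors are constructed in Section \ref{s6}. The main results are proved in Section \ref{s7}, and the appendix recovers the topology used in \cite{FM}.

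\subsection*{Notation}
Lebesgue norms are written $\|\cdot\|_1,\|\cdot\|_2$, and so on. A prime denotes $\partial/\partial x_1$, and $J_{ij}=e_i\otimes e_j-e_j\otimes e_i$. The parameter $h$ runs through a null sequence and is always assumed small. In proofs we often omit the index $h$. Constants $c,C>0$ do not depend on $h$.

\section{The model and main results}\label{s2}

\subsection{The three-dimensional model}
Let $I=(-\frac l2,\frac l2)$, $\omega=(-\frac12,\frac12)^2$, $\Omega=I\times\omega$, and $\Gamma=\partial I\times\omega$. A point $x\in\Omega$ represents the point $x_1e_1+z$ of the beam $\Omega_h$, where $z=(0,hx_2,\delta_hx_3)$. The gradient and Hessian in the physical variables are $\nabla_h=(\partial_1,h^{-1}\partial_2,\delta_h^{-1}\partial_3)$ and $\nabla_h^2$. Given the size $\eps_h$ of the strain, set
\[
\sigma_h=\eps_h/\delta_h,\qquad \eta_h=h\sigma_h,\qquad r_h=\eps_h/\delta_h^2 .
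\]
We assume
\begin{equation}\label{scal}
\delta_h/h\to0,\qquad\sigma_h\to0,\qquad h^2r_h\to0,\qquad r_h\to r\in[0,\infty],\qquad hr_h\to q\in[0,\infty].
\end{equation}
Note that $\sigma_h^2=r_h\eps_h$ and $\delta_h\eta_h=h\eps_h$. The third condition says that $\eta_h^2=o(\eps_h)$, and it is automatic if $r<\infty$.

\subsection*{Energy and dissipation}
As in \cite{FM}, we put
\begin{align*}
\phi_h(y)&=\frac1{\eps_h^2}\int_\Omega W(\nabla_hy)+\zeta_hP(\nabla_h^2y)-f_h(x_1)\,y_3\,\dd x,&
\cD_h^2(y,\tilde y)&=\frac1{\eps_h^2}\int_\Omega D^2(\nabla_hy,\nabla_h\tilde y)\,\dd x .
\end{align*}
The following hypotheses are in force throughout.
\begin{itemize}
\item $W\colon GL_+(3)\to[0,\infty]$ is Borel, frame indifferent, and $C^3$ near $\Id$. Moreover, $W(\Id)=0$ and $W(F)\ge c\dist^2(F,SO(3))$.
\item $D$ is a Borel pseudometric on $GL_+(3)$ with $D(R_1F_1,R_2F_2)=D(F_1,F_2)$ for $R_i\in SO(3)$. Its square is $C^3$ near $(\Id,\Id)$, and $\partial_{F_1}^2D^2(\Id,\Id)$ is positive definite on symmetric matrices.
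\item $P$ is $C^1$, with $c|Z|^p\le P(Z)\le C|Z|^p$ and $|\partial_ZP(Z)|\le C|Z|^{p-1}$ for some $p>3$.
\item $\zeta_h\ge0$, $\zeta_h\sigma_h^p/\eps_h^2\to0$, and $f_h/(\eps_h\delta_h)\wto f$ in $L^2(I)$.
\end{itemize}
In addition we assume \emph{one} of the following two conditions.
\begin{itemize}
\item[(A)] $\zeta_h/(h\delta_h\eps_h^2)^{p/3}\to\infty$.
\item[(B)] For all $F\in GL_+(3)$ and $|H|\le c$,
\begin{gather*}
W((\Id+H)F)\le W(F)+C|H|(1+W(F)),\qquad D^2((\Id+H)F,F)\le C|H|^2(1+W(F)),\\
D(F,\Id)\ge c\min\{1,\dist(F,SO(3))\}.
\end{gather*}
Moreover, either $\zeta_h=0$ for all $h$, or $W(F)\ge c|F|^{2p}-C$.
\end{itemize}
In \cite{FM} one has $\zeta_h/\eps_h^2\to\infty$, which implies (A). Condition (B) imposes no lower bound on $\zeta_h$. With $\zeta_h=0$ it holds, for example, for $W(F)=|F^\top F-\Id|^2+(\log\det F)^2$ and $D(F_1,F_2)=|F_1^\top F_1-F_2^\top F_2|$.

\subsection*{Clamped boundary conditions}
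The axial and lateral displacements have sizes $\ell_1$ and $\ell_2$, defined together with four constants by
\[
(\ell_1,a_1,b_1)=\begin{cases}(\eps_h,1,r),&r<\infty,\\(\sigma_h^2,0,1),&r=\infty,\end{cases}\qquad
(\ell_2,a_2,b_2)=\begin{cases}(\eps_h/h,1,q),&q<\infty,\\(\sigma_h^2,0,1),&q=\infty.\end{cases}
\]
Thus $\eps_h/\ell_1\to a_1$, $\eps_h/(h\ell_2)\to a_2$, $\sigma_h^2/\ell_i\to b_i$, and $\ell_i=o(\sigma_h)$. A cross-section at $x_1$ with position $Y\in\R^3$ and orientation $R\in SO(3)$ has the scaled coordinates
\[
\bp_h(x_1,Y,R)=\Big(\frac{Y_1-x_1}{\ell_1},\frac{Y_2}{\ell_2},\frac{Y_3}{\sigma_h},\frac{R_{21}}{\ell_2},\frac{R_{31}}{\sigma_h},\frac{R_{32}}{\sigma_h}\Big).
\]
Fix points $Y_\pm^h$, rotations $R_\pm^h\to\Id$, and bounded matrices $\Sigma_\pm^h$, such that $\bp_h(\pm\frac l2,Y_\pm^h,R_\pm^h)\to\bp^\pm\in\R^6$. The last three coordinates form a chart of $SO(3)$ near $\Id$, so $R_\pm^h=\Id+O(\sigma_h)$. Let $\sS_h$ be the set of $y\in W^{1,2}(\Omega;\R^3)$ with $\det\nabla_hy>0$ a.e., with $y\in W^{2,p}$ if $\zeta_h>0$, and with
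\begin{equation}\label{bc}
y=Y_\pm^h+R_\pm^h(\Id+\eps_h\Sigma_\pm^h)z\qquad\text{for }x_1=\pm l/2 .
\end{equation}
We write $\sS_{h,M}=\{y\in\sS_h:\phi_h(y)\le M\}$. If $r=\infty$, we assume that the beam is not taut:
\begin{equation}\label{slack}
2l\,(\bp_1^--\bp_1^+)>(\bp_3^+-\bp_3^-)^2 .
\end{equation}

\subsection*{Solutions}
We call $y\in\sS_h$ a \emph{$(\tau,\kappa)$-step} from $\tilde y$ if
\begin{equation}\label{step}
\phi_h(y)+\tfrac1{2\tau}\cD_h^2(y,\tilde y)\le\inf_{w\in\sS_h}\big(\phi_h(w)+\tfrac1{2\tau}\cD_h^2(w,\tilde y)\big)+\tau\kappa .
\end{equation}
A \emph{time-discrete solution} with step $\tau$ and tolerance $\kappa\ge0$ is a curve with $y(0)=y_0$ and $y(t)=y_n$ on $((n-1)\tau,n\tau]$, where each $y_n$ is a $(\tau,\kappa)$-step from $y_{n-1}$. The scheme of \cite{FM} is the case $\kappa=0$. For $\kappa>0$ such solutions always exist, because $\phi_h$ is bounded below (Lemma \ref{frame}). \emph{Time-continuous solutions} are curves of maximal slope, see Definition \ref{cms}.

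\subsection{Compactness and limiting variables}
The state of the beam will be described by its strain
\[
E^h(y)=\frac{U-\Id}{\eps_h},\qquad U=\big((\nabla_hy)^\top\nabla_hy\big)^{1/2}.
\]
Let $\cH$ be the closed space of all $E\in L^2(\Omega;\R^{3\times3}_{\rm sym})$ such that
\begin{equation}\label{H}
E_{11}=k_1-x_2k_2-x_3k_3,\qquad E_{12}=g_1-x_3k_4,\qquad E_{22}=g_2+x_3g_3,
\end{equation}
where the $k_i$ depend only on $x_1$ and the $g_i$ only on $(x_1,x_2)$. We write $k[E]=(k_1,\dots,k_4)$. The subspace $\cH_c$ of fields that are smooth on $\overline\Omega$ and vanish near $\Gamma$ is dense in $\cH$.

Each $E\in\cH$ determines displacements and a twist, collected in $\bp[E]=(\xi_1,\xi_2,\xi_3,\xi_2',\xi_3',\theta)$, by
\begin{equation}\label{kin}
\xi_3''=k_3,\quad\theta'=k_4,\quad\xi_1'=a_1k_1-\tfrac{b_1}2|\xi_3'|^2,\quad\xi_2''=a_2k_2-b_2\theta\xi_3'',\quad\bp[E](-\tfrac l2)=\bp^- .
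\end{equation}
The condition at the other end defines the state space
\[
\cM=\{E\in\cH:\Psi(E)=0\},\qquad\Psi(E)=\bp[E](\tfrac l2)-\bp^+ .
\]

With the weight $\varpi(s)=6(\frac14-s^2)$, we associate to $y$ an axis and two directors,
\[
\bar y=\int_\omega\varpi(x_2)\,y,\qquad d_2=\frac{12}h\int_\omega x_2\,y,\qquad d_3=\frac{12}{\delta_h}\int_\omega x_3\,y .
\]
The \emph{frame} of $y$ is the map $R\colon I\to SO(3)$ with $Re_2=d_2/|d_2|$ and $Re_1=d_2\times d_3/|d_2\times d_3|$. It is well defined on $\sS_{h,M}$ for small $h$.

\begin{proposition}[Compactness]\label{comp}
Let $y^h\in\sS_{h,M}$. Then $E^h(y^h)$ is bounded in $L^2$. If $E^h(y^h)\wto E$ along a subsequence, then $E\in\cM$, and along that subsequence $\bp_h(\cdot,\bar y^h,R^h)\to\bp[E]$ uniformly on $I$.
\end{proposition}

\subsection{Quadratic forms and the memory kernel}
On symmetric matrices let $Q_W=\partial_F^2W(\Id)$ and $Q_D=\frac12\partial_{F_1}^2D^2(\Id,\Id)$. Both forms are positive definite, and we assume no relation between them. For $S=W,D$, let $\C_S$ be the bilinear form of $Q_S$, and put $\langle E,V\rangle_S=\int_\Omega\C_S[E,V]$, with norm $\|\cdot\|_S$.

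Let $\mathcal X$ be the $18$-dimensional space of affine maps $\omega\to\R^{3\times3}_{\rm sym}$, with the scalar products $(X,Y)_S=\int_\omega\C_S[X,Y]$. Formula \eqref{H} defines a linear surjection $k\colon\mathcal X\to\R^4$. For $\hat k\in\R^4$, let $\mathsf P_S\hat k$ minimize $(X,X)_S$ subject to $k[X]=\hat k$, and write the minimum as $\A_S\hat k\cdot\hat k$ with $\A_S$ symmetric. In the notation of \cite{FM}, this minimum is $Q_S^0(\hat k_1)+\frac1{12}Q_S^0(\hat k_2)+\frac1{12}Q_S^1(\hat k_3,\hat k_4)$.

Choose a basis $X_1,\dots,X_{14}$ of $\ker k$ with $(X_i,X_j)_D=\delta_{ij}$ and $(X_i,X_j)_W=\rho_i\delta_{ij}$, where $\rho_i>0$. Define $c_i\in\R^4$ and the kernel by
\begin{equation}\label{kernel}
c_i\cdot\hat k=(\mathsf P_W\hat k,X_i)_D,\qquad\mathsf K(t)=\sum\nolimits_i\rho_i\,e^{-\rho_it}\,c_i\otimes c_i .
\end{equation}
Since $\mathsf P_D\hat k$ is $D$-orthogonal to $\ker k$, we have
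\begin{equation}\label{PWPD}
\mathsf P_W\hat k=\mathsf P_D\hat k+\sum\nolimits_i(c_i\cdot\hat k)X_i .
\end{equation}
Hence $\mathsf K\equiv0$ if and only if $\mathsf P_W=\mathsf P_D$. Condition (H) of \cite{FM} is the special case in which all unconstrained entries of both minimizers vanish.

For example, let $Q_S(A)=2\mu_S|A|^2+\lambda_S({\rm tr}A)^2$, with Poisson ratios $\nu_S=\lambda_S/(2\lambda_S+2\mu_S)$. Then $(\mathsf P_W-\mathsf P_D)\hat k=(\nu_D-\nu_W)(\hat k_1-x_2\hat k_2-x_3\hat k_3)\,{\rm diag}(0,1,1)$, which gives
\[
\mathsf K(t)=4(\lambda_W+\mu_W)(\nu_W-\nu_D)^2\exp\Big(-\frac{\lambda_W+\mu_W}{\lambda_D+\mu_D}\,t\Big)\,{\rm diag}\big(1,\tfrac1{12},\tfrac1{12},0\big).
\]

\subsection{The one-dimensional model}
The limiting energy is $\phi_0(E)=\frac12\|E\|_W^2-\int_If\xi_3$. For $E\in\cM$ let $T_E=\ker\dd\Psi(E)$. A \emph{limit solution} is a curve $E\in C^1([0,\infty);\cH)$ with values in $\cM$ such that
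\begin{equation}\label{flow}
\langle\partial_tE(t),V\rangle_D+\dd\phi_0(E(t))V=0\qquad\text{for all }V\in T_{E(t)},\ t\ge0 .
\end{equation}
We call $E_0$ \emph{relaxed} if $E_0=\mathsf P_Wk[E_0]$.

\begin{theorem}[The one-dimensional system]\label{memory}
\begin{itemize}
\item[(i)] Each $E_0\in\cM$ is the initial value of exactly one limit solution.
\item[(ii)] Along this solution there are internal variables $\alpha_i(t,x_1)$ and multipliers $N_1,N_2$, respectively constant and affine in $x_1$, such that
\begin{gather}
n=\A_Wk+\A_D\partial_tk-\sum\nolimits_i\rho_i\alpha_ic_i,\qquad\partial_t\alpha_i+\rho_i\alpha_i=-c_i\cdot\partial_tk,\label{const}\\
n_1=a_1N_1,\quad n_2=a_2N_2,\quad(n_3+b_2N_2\theta)''-b_1N_1\xi_3''=f,\quad n_4'=b_2N_2\xi_3''\label{equil}
\end{gather}
in distributions on $I$. If $E_0$ is relaxed, then $\alpha_i(0)=0$, and $n$ is given by the formula in \eqref{intro1d}. If also $r<\infty$, then the whole system \eqref{intro1d} holds.
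\item[(iii)] Let $r<\infty$ and $\mathsf P_W\ne\mathsf P_D$. For $f=0$ and $\bp^\pm=0$ there is a relaxed $E_0\in\cM$ for which $(\xi,\theta)$ does not solve \eqref{intro1d} with the integral omitted.
\end{itemize}
\end{theorem}

\subsection{Main convergence result}

\begin{theorem}[From three dimensions to one]\label{main}
Assume the hypotheses of this section, with either {\rm(A)} or {\rm(B)}. Let $E_0\in\cM$, and let $E$ be the limit solution starting from $E_0$.
\begin{itemize}
\item[(i)] {\rm(Initial data)} There are $y_0^h\in\sS_h$ with $E^h(y_0^h)\to E_0$ in $L^2$ and $\phi_h(y_0^h)\to\phi_0(E_0)$.
\item[(ii)] {\rm(Convergence of solutions)} Let $y_0^h\in\sS_h$ be any data with $\sup_h\phi_h(y_0^h)<\infty$ and $E^h(y_0^h)\wto E_0$. Let $y^h$ start from $y_0^h$. Suppose that the $y^h$ are curves of maximal slope, or that they are time-discrete solutions with steps $\tau_h\to0$ and tolerances satisfying $(1+r_h)\kappa_h\to0$. Then for every $t\ge0$,
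\[
E^h(y^h(t))\wto E(t)\ \text{ in }L^2(\Omega),\qquad\bp_h(\cdot,\bar y^h(t),R^h(t))\to\bp[E(t)]\ \text{ uniformly on }I .
\]
\item[(iii)] {\rm(Strong convergence)} If moreover $\phi_h(y_0^h)\to\phi_0(E_0)$, then for every $t\ge0$ we have $\phi_h(y^h(t))\to\phi_0(E(t))$ and $E^h(y^h(t))\to E(t)$ strongly in $L^2(\Omega)$.
\end{itemize}
\end{theorem}

No relation between $\tau_h$ and $h$ is required. Appendix \ref{app} shows that the boundary and initial data of \cite{FM} are covered, and that (iii) yields convergence in the topology used there. The next result shows that the range of scalings is optimal for this limit.

\begin{proposition}[Sharpness]\label{sharp}
Suppose that in \eqref{scal} we have $h^2r_h\to\lambda_*\in(0,\infty]$ instead of $h^2r_h\to0$. If $y^h\in\sS_h$ and $E^h(y^h)\to E\in\cH$ strongly in $L^2$, then $k_3g_3+k_4^2=0$ a.e. Consequently, Theorem \ref{main}{\rm(i)} fails for a dense set of $E_0\in\cM$.
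\end{proposition}

\section{Metric gradient flows}\label{s3}

The local slope $|\partial\phi_h|(y)$ is the infimum of all $L\ge0$ such that $\phi_h(y)-\phi_h(w)\le L\,\cD_h(y,w)$ for all $w$ in some $\cD_h$-ball around $y$.

\begin{definition}\label{cms}
A curve $y\colon[0,\infty)\to\sS_h$ is a \emph{curve of maximal slope} if $y$ is locally absolutely continuous for $\cD_h$, with metric derivative $m$, if $\phi_h\circ y$ is locally absolutely continuous, and if
\begin{equation}\label{edb}
-\tfrac{\dd}{\dd t}\phi_h(y(t))=m^2(t)=|\partial\phi_h|^2(y(t))\qquad\text{for a.e.\ }t .
\end{equation}
\end{definition}

This is the usual notion whenever the local slope is a strong upper gradient \cite[Remark 1.3.3]{AGS}, as it is in the setting of \cite{FM}. Following \cite[Section 3.1]{AGS}, we also use
\[
\cG_{h,\tau}(y)=\frac1\tau\sup_{w\in\sS_h}\Big(\phi_h(y)-\phi_h(w)-\frac1{2\tau}\cD_h^2(w,y)\Big)\ge0 .
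\]
In these terms \eqref{step} reads
\begin{equation}\label{step2}
\phi_h(y)+\tfrac1{2\tau}\cD_h^2(y,\tilde y)+\tau\,\cG_{h,\tau}(\tilde y)\le\phi_h(\tilde y)+\tau\kappa .
\end{equation}

\begin{lemma}\label{abstract}
Suppose that $\phi_h\ge-C$ on $\sS_h$.
\begin{itemize}
\item[(i)] Let $y$ be a curve of maximal slope. For a.e.\ $t$ and every $\kappa>0$, the point $y(t+\tau)$ is a $(\tau,\kappa)$-step from $y(t)$ for all sufficiently small $\tau>0$.
\item[(ii)] Let $y\in\sS_{h,M}$, $\tau>0$, and $N\in\mathbb N$. There is $w\in\sS_{h,M}$ with $\cD_h^2(w,y)\le2(M+C)\tau$ and $\cG_{h,\tau}(y)\ge(1-h)\,\cG_{h,\tau/N}(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Only points at distance $O(\sqrt\tau)$ contribute to $\cG_{h,\tau}(y(t))$. Young's inequality therefore gives $\limsup_{\tau\to0}\cG_{h,\tau}(y(t))\le\frac12m^2(t)$. By \eqref{edb},
\[
\phi_h(y(t+\tau))+\tfrac1{2\tau}\cD_h^2(y(t+\tau),y(t))=\phi_h(y(t))-\tfrac\tau2m^2(t)+o(\tau),
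\]
and \eqref{step2} follows.

(ii) Put $s=\tau/N$ and $w_0=y$. For $j=1,\dots,N$ choose $w_j$ with
\[
\phi_h(w_j)+\tfrac1{2s}\cD_h^2(w_j,w_{j-1})\le\phi_h(w_{j-1})-(1-h)s\,\cG_{h,s}(w_{j-1}).
\]
Sum these inequalities and use $\cD_h^2(w_j,y)\le N\sum_i\cD_h^2(w_i,w_{i-1})$. This shows that each $w_j$ lies in $\sS_{h,M}$ and satisfies the distance bound. Testing $\cG_{h,\tau}(y)$ with $w_N$ gives $\cG_{h,\tau}(y)\ge(1-h)\min_{j<N}\cG_{h,s}(w_j)$.
\end{proof}

\section{Geometric rigidity}\label{s4}

We use a standard consequence of \cite[Theorem 3.1]{FJM02}, obtained by applying that estimate on cubes of side $\delta_h$ and smoothing the resulting rotations; see \cite[Section 3]{FMP1}. For every $y\in W^{1,2}(\Omega;\R^3)$ there is a matrix field $\hat R\in W^{1,2}$, independent of $x_3$, such that
\begin{equation}\label{rig}
\|\nabla_hy-\hat R\|_2+\delta_h\|\partial_1\hat R\|_2+\tfrac{\delta_h}h\|\partial_2\hat R\|_2\le C\|\dist(\nabla_hy,SO(3))\|_2 .
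\end{equation}
From now on $F=\nabla_hy$. For an axis $\bar y$ and a frame $R$ we put
\[
K=R^\top R',\qquad\gamma=R^\top\bar y'-e_1 .
\]

\begin{lemma}[The frame]\label{frame}
We have $\phi_h\ge-C$ on $\sS_h$. If $y\in\sS_{h,M}$, then with $C=C(M)$,
\begin{gather}
\int_\Omega W(F)+\zeta_hP(\nabla_h^2y)\le C\eps_h^2,\label{en}\\
\|R-\Id\|_\infty+\|K\|_2\le C\sigma_h,\qquad\|F-R\|_2+\|\gamma\|_2\le C\eta_h,\qquad\|y-\bar y-Rz\|_2\le Ch\eta_h .\label{fr}
\end{gather}
Moreover, $\bar y(\pm\frac l2)=Y_\pm^h$ and $R(\pm\frac l2)=R_\pm^h+O(\eps_h)$.
\end{lemma}

\begin{proof}
Write the left side of \eqref{en} as $\eps^2e^2$, and let $\hat R_1$ be the $x_2$-average of $\hat R$. By \eqref{rig} and Poincar\'e's inequality, $\|F-\hat R_1\|_2\le C\eta e$, and $\|F-R_*\|_2\le C\sigma e$ for a constant rotation $R_*$. Since $\varpi'(s)=-12s$ and $\int\varpi=1$,
\begin{equation}\label{dj}
d_j=\int_\omega\varpi(x_j)Fe_j,\qquad d_2'=\frac{12}h\int_\omega x_2(F-\hat R_1)e_1,\qquad d_3'=\frac{12}\delta\int_\omega x_3(F-\hat R)e_1 .
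\end{equation}
Thus $\|d_j'\|_2+\|d_j-R_*e_j\|_2\le C\sigma e$. By \eqref{bc}, $d_j(\pm\frac l2)=R_\pm^he_j+O(\eps)$. Hence $\|d_j-e_j\|_\infty\le C\sigma(1+e)$ for $j=2,3$, and so $\|F-\Id\|_2\le C\sigma(1+e)$.

Poincar\'e's inequality and \eqref{bc} now give $\|y_3-\delta x_3\|_2\le C\sigma(1+e)$. Therefore $\phi_h(y)\ge e^2-C(1+e)$, which proves the lower bound and \eqref{en}.

Near the set of orthonormal pairs, $R$ is a smooth function of $(d_2,d_3)$. This gives the first estimate in \eqref{fr} and the boundary values. Let $\check R(x_1)$ be a rotation nearest to $\hat R_1(x_1)$. Then $\|F-\check R\|_2\le C\eta$, so $\|d_j-\check Re_j\|_2\le C\eta$ by \eqref{dj}. Since $|R-\check R|\le C\sum_j|d_j-\check Re_j|$, we get $\|F-R\|_2\le C\eta$. The bound for $\gamma$ follows from $\bar y'=\int_\omega\varpi(x_2)Fe_1$. The last estimate is Poincar\'e's inequality on $\omega$, because $y-\bar y-Rz$ has weighted mean zero.
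\end{proof}

\begin{lemma}[Kinematics]\label{kinlem}
Let $(\bar y^h,R^h)\in W^{1,2}(I;\R^3\times SO(3))$, with $\bar y^h(-\frac l2)=Y_-^h$ and $R^h(-\frac l2)=R_-^h+O(\eps_h)$. Suppose that $\|K\|_2\le C\sigma_h$, $\|\gamma\|_2\le C\eta_h$, $\|\gamma_2\|_1\le C\eps_h$, and that for some $E\in\cH$
\begin{equation}\label{kconv}
\big(\gamma_1/\eps_h,\ hK_{21}/\eps_h,\ K_{31}/\sigma_h,\ K_{32}/\sigma_h\big)\wto k[E]\quad\text{weakly in }L^1(I).
\end{equation}
Then, uniformly on $I$, we have $\bp_h(\cdot,\bar y^h,R^h)\to\bp[E]$ and $(R^h-\Id)/\sigma_h\to A:=\xi_3'J_{31}+\theta J_{32}$.
\end{lemma}

\begin{proof}
The sequence $(R-\Id)/\sigma$ is bounded in $W^{1,2}$, and its uniform limit points are skew-symmetric. The equation $R'=RK$, the initial values, and $\eps/h=o(\sigma)$ identify the limit as $A$. Next,
\[
\ell_2^{-1}R_{21}'=\ell_2^{-1}(R_{22}K_{21}+R_{23}K_{31})\wto a_2k_2-b_2\theta k_3\quad\text{in }L^1,
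\]
so $R_{21}/\ell_2\to\xi_2'$ uniformly. Since $|Re_1|=1$, we also have $R_{11}=1-\frac12\sigma^2|\xi_3'|^2+o(\sigma^2)$. Finally, $\bar y'=Re_1+R\gamma$ gives, with errors measured in $L^1$,
\[
\bar y_1'=R_{11}(1+\gamma_1)+O(h\sigma^2),\qquad\bar y_2'=R_{21}+O(\eps+h\sigma^2),\qquad\bar y_3'=R_{31}+O(h\sigma).
\]
The errors are $o(\ell_1)$, $o(\ell_2)$, and $o(\sigma)$, respectively. Integration concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Boundedness follows from \eqref{en} and $|U-\Id|=\dist(F,SO(3))$. Suppose that $E^h\wto E$. Put $G=R^\top F-\Id$ and $v=R^\top(y-\bar y)-z$, so that
\[
G=\nabla_hv+\big(\gamma+K(z+v)\big)\otimes e_1 .
\]
By \eqref{fr}, $\|Kv\|_1\le C\eta^2$. Also $|U-\Id-\sym G|\le C|G|^2$. Since $\eta^2=o(\eps)$, the following identities hold up to errors that are $o(\eps)$ in $L^1$:
\begin{equation}\label{lin}
\begin{aligned}
\sym G&=\eps E^h,&G_{11}&=\partial_1v_1+\gamma_1-hx_2K_{21}-\delta x_3K_{31},\\
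G_{21}&=\partial_1v_2+\gamma_2-\delta x_3K_{32},\qquad&G_{31}&=\partial_1v_3+\gamma_3+hx_2K_{32}.
\end{aligned}
\end{equation}
In particular, $\|\sym G\|_1\le C\eps$. We will also use $\partial_2v=hGe_2$, $\partial_3v=\delta Ge_3$, and $\delta\|G\|_2\le Ch\eps$.

\emph{Step 1: Moments.} As $Re_1$ is orthogonal to $d_2$ and $d_3$, we have $\int_\omega x_2v_1=\int_\omega x_3v_1=0$ and, by \eqref{dj}, $\int_\omega\varpi(x_2)G_{12}=0$. Since $\gamma=\int_\omega\varpi(x_2)Ge_1$, it follows that $\gamma_2=\int_\omega\varpi(x_2)(G_{21}+G_{12})$ is $O(\eps)$ in $L^1$. Taking moments of $G_{11}$, we see that the first three entries in \eqref{kconv} converge weakly in $L^1$ to
\[
k_1:=\int_\omega\varpi(x_2)E_{11},\qquad k_2:=-12\int_\omega x_2E_{11},\qquad k_3:=-12\int_\omega x_3E_{11}.
\]
Along a subsequence, $K_{32}/\sigma$ has a weak limit $k_4$ in $L^2$.

\emph{Step 2: Structure of $E$.} Write $\approx$ for equality up to $o(\eps)$ in distributions. Poincar\'e's inequality gives $\|v_2\|_1\le C(h\|G_{22}\|_1+\delta\|G_{23}\|_1)\le Ch\eps$. By \eqref{lin}, $G_{21}/\eps$ is then bounded in distributions, and so is $G_{12}/\eps$. Hence $\partial_2v_1\approx0\approx\partial_3v_1$. Differentiating $G_{11}$ yields $\partial_2E_{11}=-k_2$ and $\partial_3E_{11}=-k_3$. Next,
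\begin{gather*}
\partial_3G_{21}\approx\delta\,\partial_1G_{23}-\delta K_{32}\approx-\delta K_{32},\\
\partial_3G_{12}=\tfrac\delta h\partial_2G_{13}\approx-\tfrac\delta h\partial_2G_{31}\approx-\delta\,\partial_1G_{32}-\delta K_{32}\approx-\delta K_{32},
\end{gather*}
so $\partial_3E_{12}=-k_4$. Finally,
\[
\partial_3^2G_{22}=\tfrac\delta h\partial_2\partial_3G_{23}\approx-\tfrac\delta h\partial_2\partial_3G_{32}=-\tfrac{\delta^2}{h^2}\partial_2^2G_{33}\approx0,
\]
so $\partial_3^2E_{22}=0$. Thus $E\in\cH$ and $k[E]=(k_1,\dots,k_4)$. In particular, $k_4$ does not depend on the subsequence. Lemma \ref{kinlem} applies, and the boundary values at $l/2$ give $\Psi(E)=0$.
\end{proof}

\section{Properties of the three- and the one-dimensional model}\label{s5}

\subsection{Properties of the three-dimensional model}
By frame indifference, $W(F)=W(U)$ and $D(F_1,F_2)=D(U_1,U_2)$. For symmetric $U_1,U_2$ within a small distance $\varrho$ of $\Id$, Taylor's formula gives
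\begin{equation}\label{tay}
|W(U_1)-\tfrac12Q_W(U_1-\Id)|\le C\varrho|U_1-\Id|^2,\qquad|D^2(U_1,U_2)-Q_D(U_1-U_2)|\le C\varrho|U_1-U_2|^2 .
\end{equation}
Fix a small $\varrho_0>0$ and a Lipschitz function $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[\varrho_0,\infty)$. The \emph{truncated strain} is $\hat E^h(y)=\chi(|U-\Id|)E^h(y)$.

\begin{lemma}[Small and large strains]\label{good}
Given $M$, there is a null sequence $\varrho_h\ge\sigma_h^{1/4}$ with the following properties. For $y\in\sS_{h,M}$, the set $\Omega(y)=\{|U-\Id|\le\varrho_h\}$ satisfies
\begin{equation}\label{bad}
\int_{\Omega\setminus\Omega(y)}(1+W(F))\le C\eps_h^2\sigma_h^{-1/2},
\end{equation}
and under {\rm(A)} we have $\Omega(y)=\Omega$. Moreover, for $y,\tilde y\in\sS_{h,M}$,
\begin{equation}\label{lip}
\|\hat E^h(y)-\hat E^h(\tilde y)\|_2\le C\,\cD_h(y,\tilde y).
\end{equation}
\end{lemma}

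\begin{proof}
Estimate \eqref{bad} follows from \eqref{en} and Chebyshev's inequality. Assume (A), and put $\mu=h\delta\eps^2$. For fixed $L>0$, the length $s=L\mu^{1/3}$ is eventually less than $\delta$, because $\mu/\delta^3=h\sigma^2$. Each point of $\Omega_h$ then lies in a cube of side $s$ inside $\Omega_h$. Morrey's inequality on this cube and \eqref{en} give
\[
\dist(F,SO(3))\le C(\mu/s^3)^{1/2}+C(s^{p-3}\mu/\zeta)^{1/p}=CL^{-3/2}+C(L^{p-3}\mu^{p/3}/\zeta)^{1/p}.
\]
Letting $h\to0$ and then $L\to\infty$ shows that $U\to\Id$ uniformly on sublevel sets. This provides $\varrho_h$, and \eqref{lip} follows from \eqref{tay}.

Under (B), take $\varrho_h=\sigma_h^{1/4}$ and prove \eqref{lip} pointwise. Fix $\varrho_1\le1$ such that $D(U_1,U_2)\ge c|U_1-U_2|$ in the $\varrho_1$-ball around $\Id$. If both stretches lie in this ball, or both lie outside the $\varrho_0$-ball, the claim is clear. Otherwise, (B) and the triangle inequality give $D(U_1,U_2)\ge c\varrho_1-C\varrho_0$. This is a positive constant if $\varrho_0$ is small, while the truncation is bounded.
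\end{proof}

Since $|\Omega\setminus\Omega(y^h)|\to0$, the sequences $E^h(y^h)$, $\hat E^h(y^h)$, and $1_{\Omega(y^h)}E^h(y^h)$ have the same weak limits.

\begin{lemma}[Lower bounds]\label{lsc}
Let $y^h,\tilde y^h\in\sS_{h,M}$, with $E^h(y^h)\wto E$ and $E^h(\tilde y^h)\wto\tilde E$. Then
\[
\liminf_{h\to0}\phi_h(y^h)\ge\phi_0(E),\qquad\liminf_{h\to0}\cD_h(y^h,\tilde y^h)\ge\|E-\tilde E\|_D .
\]
If $\phi_h(y^h)\to\phi_0(E)$, then $E^h(y^h)\to E$ strongly in $L^2$.
\end{lemma}

\begin{proof}
By \eqref{fr} and Proposition \ref{comp}, $\sigma^{-1}\int_\omega y_3^h\to\xi_3$ in $L^2(I)$, so the load term converges. For the other terms, restrict the integrals to $\Omega(y^h)$ and to $\Omega(y^h)\cap\Omega(\tilde y^h)$, respectively. Then use \eqref{tay} and weak lower semicontinuity.

If the energies converge, then $\|1_{\Omega(y^h)}E^h\|_W\to\|E\|_W$ and $\eps^{-2}\int_{\Omega\setminus\Omega(y^h)}W(F)\to0$. Together with the coercivity of $W$, this gives strong convergence.
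\end{proof}

\subsection{Properties of the one-dimensional model}
The map $\Psi$ is a continuous polynomial. For $V\in\cH$, write $\dot k=k[V]$, and let $\dot\xi,\dot\theta$ be the derivatives of $\xi,\theta$ at $E$ in the direction $V$. They have zero data at $-l/2$ and satisfy
\begin{equation}\label{link}
\dot\xi_3''=\dot k_3,\quad\dot\theta'=\dot k_4,\quad\dot\xi_1'=a_1\dot k_1-b_1\xi_3'\dot\xi_3',\quad\dot\xi_2''=a_2\dot k_2-b_2(\dot\theta\xi_3''+\theta\dot\xi_3'').
\end{equation}
For $\Lambda\in\R^6$ it follows that
\begin{equation}\label{mult}
\Lambda\cdot\dd\Psi(E)V=\int_IN_1\dot\xi_1'+N_2\dot\xi_2''+N_3\dot\xi_3''+N_4\dot\theta',
\end{equation}
where $N_1=\Lambda_1$, $N_4=\Lambda_6$, and $N_j=\Lambda_j(\frac l2-x_1)+\Lambda_{j+2}$ for $j=2,3$.

\begin{lemma}\label{onto}
For $E\in\cM$, the map $\dd\Psi(E)$ is onto $\R^6$, and $\cH_c\cap T_E$ is dense in $T_E$.
\end{lemma}

\begin{proof}
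Suppose that \eqref{mult} vanishes for all $V$. Varying $\dot k_1$ and $\dot k_2$ gives $a_1N_1=a_2N_2=0$. If $r<\infty$, this means $N_1=N_2=0$.

Let $r=\infty$. Then \eqref{kin} and \eqref{slack} give $l\int_I|\xi_3'|^2>(\int_I\xi_3')^2$, so $\xi_3''\not\equiv0$. If $a_2=0$, varying $\dot\theta\in C_c^\infty(I)$ gives $N_2\xi_3''=0$. Thus the affine function $N_2$ vanishes in either case. Varying $\dot\xi_3\in C_c^\infty(I)$ then gives $N_1\xi_3''=0$, so $N_1=0$.

In all cases $N_3=N_4=0$ follows, and hence $\Lambda=0$. By density there are $V_1,\dots,V_6\in\cH_c$ such that the vectors $\dd\Psi(E)V_i$ form the standard basis of $\R^6$. Correcting smooth approximations by combinations of the $V_i$ proves the last claim.
\end{proof}

Let $\nabla\phi_0$ be the gradient, and $\Pi_E$ the orthogonal projection onto $\ker\dd\Psi(E)$, both in $(\cH,\langle\cdot,\cdot\rangle_D)$. For curves in $\cM$, equation \eqref{flow} is equivalent to
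\begin{equation}\label{ode}
\partial_tE=-\Pi_E\nabla\phi_0(E).
\end{equation}
In particular, $\frac{\dd}{\dd t}\phi_0(E)=-\|\partial_tE\|_D^2=-\|\Pi_E\nabla\phi_0(E)\|_D^2$.

\section{Passage to the one-dimensional limit}\label{s6}

We begin with a corrector for the linearized strain. Let $V\in\cH_c$ have coefficients $k_i,g_i$ as in \eqref{H}. Let $\mathsf g_1,\mathsf g_2$ be the $x_2$-primitives of $g_1,g_2$, and $\mathsf g_3$ the second $x_2$-primitive of $g_3$, all taken from $x_2=0$. Define
\begin{align*}
K_V&=\tfrac{\eps_h}hk_2J_{21}+\sigma_hk_3J_{31}+\sigma_hk_4J_{32},\\
\beta_V&=\eps_h\begin{pmatrix}h(2\mathsf g_1-x_2x_3k_4)+h^2x_3\partial_1\mathsf g_3\\ h(\mathsf g_2+x_3\partial_2\mathsf g_3)\\-h^2\delta_h^{-1}\mathsf g_3\end{pmatrix}+\eps_h\delta_h\int_0^{x_3}\begin{pmatrix}2V_{13}\\2V_{23}\\V_{33}\end{pmatrix},\\
L_V&=(\eps_hk_1e_1+K_Vz)\otimes e_1+\nabla_h\beta_V .
\end{align*}
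We have $K_Vz=(-\eps_h(x_2k_2+x_3k_3),\,-\eps_hx_3k_4,\,\eta_hx_2k_4)$. Hence the large terms $\eta_hx_2k_4$, $h\eta_h\partial_1\mathsf g_3$, and $\eta_h\partial_2\mathsf g_3$ occur only in the skew part of $L_V$. Direct differentiation gives
\begin{equation}\label{corr}
|\sym L_V-\eps_hV|\le C\eps_h\big(h+\tfrac{\delta_h}h\big),\quad|\beta_V|\le Ch\eta_h,\quad|L_V|+|\nabla_h\beta_V|\le C\eta_h,\quad|\nabla_h^2\beta_V|\le C\sigma_h .
\end{equation}

The next lemma is the key construction. It uses no pointwise information about $\nabla_hy^h$.

\begin{lemma}[Test fields on the deformed beam]\label{test}
Let $y^h\in\sS_{h,M}$ with $E^h(y^h)\wto E$, and let $V\in\cH_c\cap T_E$. There are fields $\psi^h\colon\R^3\to\R^3$ with $\|\psi^h\|_{W^{2,\infty}}\le C\sigma_h$ and $\psi^h\circ y^h=0$ on $\Gamma$, such that
\[
\eps_h^{-1}\sym(\nabla\psi^h)\circ y^h\to V,\qquad\sigma_h^{-1}\psi_3^h\circ y^h\to\dot\xi_3\qquad\text{in }L^2(\Omega).
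\]
\end{lemma}

\begin{proof}
\emph{Step 1: A smooth rod.} Extend $R$ by constants and $\gamma$ by zero outside $I$, and extend $\bar y$ by $\bar y'=R(e_1+\gamma)$. Let $\tilde R$ and $\tilde y$ be the convolutions of $R$ and $\bar y$ with an even mollifier at scale $h$. By \eqref{fr} and Young's inequality,
\begin{gather*}
\|\tilde R-R\|_2+h\|\tilde R'\|_2+\|\tilde y'-Re_1\|_2+h^{-1}\|\tilde y-\bar y\|_2\le C\eta,\\
\|\tilde R-R\|_\infty+\|\tilde y'-Re_1\|_\infty+h\|\tilde R'\|_\infty+h\|\tilde y''\|_\infty+h^2\|\tilde R''\|_\infty\le Ch^{1/2}\sigma .
\end{gather*}
For $\tilde y-\bar y$ we used that the mollifier is even: the primitive of $Re_1$ contributes $h^2\|R'\|_2$, and that of $R\gamma$ contributes $h\|\gamma\|_2$. Therefore $\Xi=\tilde y+\tilde Rz$ satisfies
\begin{equation}\label{Xi}
\|y-\Xi\|_2\le Ch\eta,\quad\|\nabla_h\Xi-R\|_2\le C\eta,\quad|\nabla_h\Xi-\Id|\le C\sigma,\quad|\nabla_h^2\Xi|\le C/h .
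\end{equation}
In particular, $\Xi$ is uniformly bi-Lipschitz on the convex set $\overline{\Omega_h}$.

\emph{Step 2: An infinitesimal motion of the axis.} For the moment let $V\in\cH_c$ be arbitrary. Define a skew-symmetric field $B$ and a vector field $\pi$ on $I$ by
\[
B'=\tilde RK_V\tilde R^\top,\qquad\pi'=B\tilde y'+\eps\dot k_1\tilde Re_1,\qquad B(-\tfrac l2)=0,\quad\pi(-\tfrac l2)=0 .
\]
By Lemma \ref{kinlem}, $\tilde R=\Id+\sigma A+o(\sigma)$ and $\tilde y'=e_1+\sigma\xi_3'e_3+o(\sigma)$ uniformly. With $\dot A=\dot\xi_3'J_{31}+\dot\theta J_{32}$ we get
\[
B'=\sigma\dot A'+\tfrac\eps h\dot k_2J_{21}+\sigma^2(A\dot A'-\dot A'A)+o(\sigma^2).
\]
The $21$-entry of the commutator is $\dot\theta'\xi_3'-\theta\dot\xi_3''$. In view of \eqref{link}, we conclude that, uniformly,
\[
B/\sigma\to\dot A,\qquad B_{21}/\ell_2\to\dot\xi_2'+b_2\dot\theta\xi_3' .
\]
Consequently,
\[
\pi_1'=\eps\dot k_1-\sigma^2\xi_3'\dot\xi_3'+o(\ell_1),\qquad\pi_2'=B_{21}-\sigma^2\dot\theta\xi_3'+o(\ell_2),\qquad\pi_3'=\sigma\dot\xi_3'+o(\sigma).
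\]
It follows that the linear maps
\[
\mathcal L_hV:=\Big(\frac{\pi_1}{\ell_1},\frac{\pi_2}{\ell_2},\frac{\pi_3}\sigma,\frac{B_{21}}{\ell_2}-b_2\xi_3'\frac{B_{32}}\sigma,\frac{B_{31}}\sigma,\frac{B_{32}}\sigma\Big)\Big(\frac l2\Big)
\]
satisfy $\mathcal L_hV\to\dd\Psi(E)V$ for every $V\in\cH_c$.

Now let $V\in\cH_c\cap T_E$, and take $V_1,\dots,V_6$ from the proof of Lemma \ref{onto}. There are $\lambda^h\to0$ in $\R^6$ such that $V^h=V+\sum_i\lambda_i^hV_i$ satisfies $\mathcal L_hV^h=0$. From here on, $B,\pi,K_{V^h},\beta,L$ are the objects associated with $V^h$. They all vanish in a fixed neighbourhood of both ends.

\emph{Step 3: The field on the smooth rod.} Put $\varphi=\pi+B\tilde Rz+\tilde R\beta$. Then $\nabla_h\varphi=B\nabla_h\Xi+\mathsf N$, where
\[
\mathsf N=\big(\eps\dot k_1\tilde Re_1+B'\tilde Rz+\tilde R'\beta\big)\otimes e_1+\tilde R\nabla_h\beta .
\]
We have $|B'|\le C\sigma$ and $|B''|\le C\sigma(1+|\tilde R'|)$. Step 1 and \eqref{corr} therefore give
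\[
|\mathsf N|\le C\eta,\qquad|\nabla_h\mathsf N|\le C\sigma\big(1+h|\tilde R'|+h^2|\tilde R''|\big)\le C\sigma,\qquad\|\mathsf N-RL\|_2\le C\eta^2 .
\]
Let $H=\nabla_h\varphi\,(\nabla_h\Xi)^{-1}=B+\mathsf N(\nabla_h\Xi)^{-1}$. By \eqref{Xi},
\begin{equation}\label{Hb}
|\varphi|+|H|+|\nabla_hH|\le C\sigma,\qquad\|H-B-RLR^\top\|_2\le C\eta^2 .
\end{equation}
Since $B$ is skew, $R\to\Id$ uniformly, and $\eta^2=o(\eps)$, it follows that $\eps^{-1}\sym H\to V$ in $L^2$. Also $\varphi_3/\sigma\to\dot\xi_3$ uniformly.

\emph{Step 4: Extension.} Let $X,X'\in\overline{\Omega_h}$. Integrating along the segment between them and using \eqref{Hb}, we find
\[
|H(X)-H(X')|\le C\sigma|X-X'|,\qquad|\varphi(X)-\varphi(X')-H(X')(\Xi(X)-\Xi(X'))|\le C\sigma|X-X'|^2 .
\]
As $\Xi$ is bi-Lipschitz, $(\varphi,H)\circ\Xi^{-1}$ is a $C^{1,1}$ jet of norm at most $C\sigma$ on the compact set $\Xi(\overline{\Omega_h})$. By Whitney's theorem \cite[Chapter VI, Theorem 4]{Stein}, such a jet extends to $\R^3$, with a loss in the norm that does not depend on the set. We obtain $\psi$ with $\|\psi\|_{W^{2,\infty}}\le C\sigma$, $\psi\circ\Xi=\varphi$, and $(\nabla\psi)\circ\Xi=H$.

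The jet vanishes in a fixed neighbourhood of the ends, and $\Xi_1=x_1+O(\sigma)$. We may thus multiply $\psi$ by a fixed cutoff in the first coordinate, without changing the jet, so that $\psi$ vanishes near the planes $\{X_1=\pm l/2\}$. Then $\psi\circ y=0$ on $\Gamma$. Finally, by \eqref{Xi},
\[
\|\psi\circ y-\varphi\|_2+\|(\nabla\psi)\circ y-H\|_2\le C\sigma\|y-\Xi\|_2\le C\eta^2=o(\eps).\qedhere
\]
\end{proof}

\begin{lemma}[Competitors]\label{compet}
In the setting of Lemma \ref{test}, let $s_h>0$ with $(1+r_h)s_h\to0$, and put $w^h=y^h+s_h\psi^h\circ y^h$. Then $w^h\in\sS_h$ and
\begin{equation}\label{c1}
\phi_h(w^h)\le\phi_h(y^h)+s_h\,\dd\phi_0(E)V+o(s_h).
\end{equation}
For any $\tilde y^h\in\sS_{h,M}$ with $d_h:=\cD_h(y^h,\tilde y^h)<\infty$,
\begin{equation}\label{c2}
\cD_h^2(w^h,\tilde y^h)\le d_h^2+2s_h\langle\hat E^h(y^h)-\hat E^h(\tilde y^h),V\rangle_D+s_h^2\|V\|_D^2+o(s_hd_h+s_h^2).
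\end{equation}
\end{lemma}

\begin{proof}
Now write $H=(\nabla\psi)\circ y$. Then $\nabla_hw=(\Id+sH)F$ with $|H|\le C\sigma$, and $w=y$ on $\Gamma$. Hence $w\in\sS_h$. Let $U+\Delta$ be the stretch of $w$. On $\Omega(y)$ we have
\[
(U+\Delta)^2-U^2=2sF^\top(\sym H)F+O(s^2\sigma^2).
\]
Here $s^2\sigma^2=s\eps\cdot sr_h=o(s\eps)$. Moreover, $F$ is bounded on $\Omega(y)$ and tends to $\Id$ in measure. Since the square root is smooth near $\Id$, Lemma \ref{test} yields
\begin{equation}\label{Delta}
1_{\Omega(y)}\,\Delta/(s\eps)\to V\ \text{ in }L^2,\qquad|\Delta|\le Cs\sigma\ \text{ on }\Omega(y).
\end{equation}
The set $\Omega\setminus\Omega(y)$ is empty under (A). Under (B), estimate \eqref{bad} gives
\begin{equation}\label{off}
\eps^{-2}\!\int_{\Omega\setminus\Omega(y)}\!\!\big(W(\nabla_hw)-W(F)\big)\le Cs\sigma^{1/2},\qquad\eps^{-2}\!\int_{\Omega\setminus\Omega(y)}\!\!D^2(\nabla_hw,F)\le Cs^2\sigma^{3/2}.
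\end{equation}

\emph{Step 1: Proof of \eqref{c1}.} On $\Omega(y)$,
\[
W(U+\Delta)-W(U)=\C_W[U-\Id,\Delta]+O\big(\varrho_h|U-\Id||\Delta|+|\Delta|^2\big).
\]
By \eqref{Delta} and \eqref{off}, the elastic energy increases by at most $s\langle E,V\rangle_W+o(s)$. The load term changes by $-s\int_If\dot\xi_3+o(s)$.

If $\zeta_h>0$, then $\|F\|_{2p}\le C$ under either (A) or (B). Since $|\nabla_h^2(\psi\circ y)|\le C\sigma(|\nabla_h^2y|+|F|^2)$, estimate \eqref{en} gives
\[
\zeta\eps^{-2}\|\nabla_h^2(\psi\circ y)\|_p^p\le C\sigma^p+C\zeta\sigma^p\eps^{-2}\to0 .
\]
By the bound on $\partial_ZP$ and H\"older's inequality, the strain-gradient energy changes by $o(s)$.

\emph{Step 2: Proof of \eqref{c2}.} Let $\Omega'=\Omega(y)\cap\Omega(\tilde y)$, so that $|\Omega\setminus\Omega'|\to0$. On $\Omega'$, Taylor's formula gives
\[
D^2(U+\Delta,\tilde U)-D^2(U,\tilde U)=2\C_D[U-\tilde U,\Delta]+Q_D(\Delta)+O\big(\varrho_h|U-\tilde U||\Delta|+\varrho_h|\Delta|^2\big).
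\]
There we have $U-\tilde U=\eps(\hat E^h(y)-\hat E^h(\tilde y))$. By \eqref{lip} and \eqref{Delta}, the integral over $\Omega'$, divided by $\eps^2$, produces the terms after $d_h^2$ in \eqref{c2}.

Outside $\Omega'$, the triangle inequality bounds the same difference by $2D(F,\tilde F)D(\nabla_hw,F)+D^2(\nabla_hw,F)$. By \eqref{Delta} and \eqref{off}, $\eps^{-2}\int_{\Omega\setminus\Omega'}D^2(\nabla_hw,F)=o(s^2)$. This part therefore contributes $o(sd_h+s^2)$.
\end{proof}

\begin{theorem}[Euler--Lagrange equation and slopes]\label{EL}
Let $y^h\in\sS_{h,M}$ with $E^h(y^h)\wto E$, and let $\tau_h\to0$.
\begin{itemize}
\item[(i)] Suppose that $y^h$ is a $(\tau_h,\kappa_h)$-step from $\tilde y^h\in\sS_{h,M}$, where $(1+r_h)\kappa_h\to0$. Put $m_h=\cD_h(y^h,\tilde y^h)/\tau_h$ and $Z^h=(\hat E^h(y^h)-\hat E^h(\tilde y^h))/\tau_h$. Then for every $V\in T_E$,
\[
\langle Z^h,V\rangle_D+\dd\phi_0(E)V=o(1+m_h).
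\]
\item[(ii)] $\liminf_{h\to0}\cG_{h,\tau_h}(y^h)\ge\frac12\|\Pi_E\nabla\phi_0(E)\|_D^2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{lip}, $\|Z^h\|_2\le Cm_h$. By Lemma \ref{onto}, we may therefore assume $V\in\cH_c$. Choose $t_h>0$ with $(1+r_h)t_h\to0$ and $\kappa_h/t_h\to0$. Insert in \eqref{step} the competitor of Lemma \ref{compet} with $s_h=t_h\tau_h$, and divide by $s_h$. This gives
\[
0\le\dd\phi_0(E)V+\langle Z^h,V\rangle_D+\tfrac12t_h\|V\|_D^2+\kappa_h/t_h+o(1+m_h).
\]
Replacing $V$ by $-V$ gives the opposite inequality.

(ii) Choose integers $N_h$ such that $s_h=\tau_h/N_h$ satisfies $(1+r_h)s_h\to0$. Lemma \ref{abstract}(ii) provides $\check y^h\in\sS_{h,M}$ with $\cG_{h,\tau_h}(y^h)\ge(1-h)\cG_{h,s_h}(\check y^h)$ and $\cD_h(\check y^h,y^h)\to0$. By \eqref{lip}, $E^h(\check y^h)\wto E$. Apply Lemma \ref{compet} with $\check y^h$ in place of both $y^h$ and $\tilde y^h$. For $V\in\cH_c\cap T_E$ this yields
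\[
\liminf_{h\to0}\cG_{h,s_h}(\check y^h)\ge-\dd\phi_0(E)V-\tfrac12\|V\|_D^2 .
\]
The supremum of the right side over $V$ is $\frac12\|\Pi_E\nabla\phi_0(E)\|_D^2$.
\end{proof}

\section{Proof of the main theorems}\label{s7}

\begin{proof}[Proof of Theorem \ref{memory}]
(i) The right side of \eqref{ode} is smooth on the open set where $\dd\Psi$ is onto, and this set contains $\cM$. Hence there is a unique local solution, and $\Psi$ is constant along it. Since $\|\partial_tE\|_D\le C(1+\|E\|_D)$, the solution converges at any finite endpoint to a point of $\cM$. It is therefore global.

(ii) Let $E^{\rm a}(t,x_1)\in\mathcal X$ be the $L^2(\omega)$-orthogonal projection of $E$ onto affine maps. Then $k[E^{\rm a}]=k[E]$, and $E-E^{\rm a}$ is orthogonal to $L^2(I;\mathcal X)$ in both scalar products. Write $E^{\rm a}=\mathsf P_Wk+\sum_i\alpha_iX_i$. For relaxed data, $\alpha_i(0)=0$.

For every $g\in L^2(I)$ the field $gX_i$ lies in $T_E$. Testing \eqref{flow} with it gives the equation for $\alpha_i$. Define $n$ by $n\cdot\hat k=(E^{\rm a},\mathsf P_W\hat k)_W+(\partial_tE^{\rm a},\mathsf P_W\hat k)_D$. By \eqref{PWPD},
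\[
n=\A_Wk+\Big(\A_D+\sum\nolimits_ic_i\otimes c_i\Big)\partial_tk+\sum\nolimits_i\partial_t\alpha_i\,c_i,
\]
which is \eqref{const}. By \eqref{flow}, there is $\Lambda(t)\in\R^6$ such that
\[
\int_In\cdot\dot k-f\dot\xi_3=\Lambda\cdot\dd\Psi(E)V\qquad\text{for all }V=\mathsf P_W\dot k,\ \dot k\in L^2(I;\R^4).
\]
Insert \eqref{link} and \eqref{mult}, and vary $\dot k_1$, $\dot k_2$, $\dot\xi_3\in C_c^\infty(I)$, and $\dot\theta\in C_c^\infty(I)$ separately. This gives \eqref{equil}. Solving for $\alpha_i$ produces the kernel \eqref{kernel}. For $r<\infty$ we have $(a_1,b_1,a_2,b_2)=(1,r,1,0)$, and \eqref{intro1d} follows.

(iii) First, every solution with $f=0$ and $\bp^\pm=0$ tends to zero. Indeed, $V=E+\int_\omega E$ corresponds to $(\dot\xi,\dot\theta)=(2\xi_1,\xi_2,\xi_3,\theta)$, so $V\in T_E$. Moreover, $\dd\phi_0(E)V\ge\|E\|_W^2$ and $\|V\|_D\le C\|E\|_W$. Hence $\frac{\dd}{\dd t}\phi_0(E)\le-c\,\phi_0(E)$.

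Let $E_0$ be relaxed, and suppose that \eqref{intro1d} also holds without the integral. Subtract the two systems and test with $(\partial_t\xi,\partial_t\theta)$. We obtain
\[
0=-\int_I\sum\nolimits_i\rho_i\alpha_i\,c_i\cdot\partial_tk=\sum\nolimits_i\rho_i\Big(\frac12\frac{\dd}{\dd t}\|\alpha_i\|_2^2+\rho_i\|\alpha_i\|_2^2\Big).
\]
Since $\alpha_i(0)=0$, all $\alpha_i$ vanish. Thus $c_i\cdot k$ is constant in time, and the decay forces $c_i\cdot k[E_0]=0$.

However, some $c_i$ is nonzero. Take the first of its components, in the order $1,2,4,3$, that does not vanish. Let the corresponding function among $\xi_1,\xi_2,\theta,\xi_3$ be a nonzero element of $C_c^\infty(I)$, and let the other three be zero. The associated relaxed datum has $c_i\cdot k[E_0]\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: Proof of {\rm(i)}.} Choose $V_1,\dots,V_6\in\cH_c$ for $E_0$ as in the proof of Lemma \ref{onto}. For small $\varrho>0$ there is $E'\in\cH_c$ with $\|E'-E_0\|_2\le\varrho$ such that $E_\lambda=E'+\sum_i\lambda_iV_i$ satisfies
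\[
|\Psi(E_\lambda)-\lambda|\le\varrho/2\qquad\text{for }|\lambda|\le\varrho .
\]
Solve $R'=RK_{E_\lambda}$ and $\bar y'=(1+\eps k_1[E_\lambda])Re_1$, starting from $(Y_-^h,R_-^h)$. Put
\[
\Psi_h(\lambda)=\bp_h\big(\tfrac l2,\bar y(\tfrac l2),R(\tfrac l2)\big)-\bp_h\big(\tfrac l2,Y_+^h,R_+^h\big).
\]
By Lemma \ref{kinlem}, applied along convergent sequences of parameters, $\Psi_h(\lambda)\to\Psi(E_\lambda)$ uniformly for $|\lambda|\le\varrho$. For small $h$, the continuous map $\lambda\mapsto\lambda-\Psi_h(\lambda)$ thus sends this ball into itself. Brouwer's theorem gives $\lambda=\lambda^h$ for which the rod ends exactly at $(Y_+^h,R_+^h)$.

Let $\chi_\pm$ be smooth cutoffs in $x_1$ at scale $h^{1/2}$, equal to $1$ at $\pm l/2$, and set
\[
y^h=\bar y+R(z+\beta_{E_\lambda})+\eps\sum\nolimits_\pm\chi_\pm R_\pm^h\Sigma_\pm^hz .
\]
Then \eqref{bc} holds. The scaled gradient of the last term is $O(\eps)$ and is supported in a set of measure $O(h^{1/2})$. Apart from this term, $R^\top\nabla_hy^h=\Id+L_{E_\lambda}+O(\eta^2)$. Also $|\nabla_h^2y^h|\le C\sigma$. By \eqref{corr} and $\eta^2=o(\eps)$, we have $y^h\in\sS_h$, the strain $E^h(y^h)$ is uniformly bounded, and $\|E^h(y^h)-E_{\lambda^h}\|_2\to0$. By \eqref{tay} and $\zeta_h\sigma_h^p/\eps_h^2\to0$, also $\phi_h(y^h)-\phi_0(E_{\lambda^h})\to0$. Since $\|E_{\lambda^h}-E_0\|_2\le C\varrho$, a diagonal argument proves (i).

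\emph{Step 2: Compactness in time.} Fix $T>0$. In the continuous case, let $m_h$ be the metric derivative, and put $\hat E^h(t)=\hat E^h(y^h(t))$. In the discrete case, let $m_h=\cD_h(y_n,y_{n-1})/\tau_h$ on $((n-1)\tau_h,n\tau_h]$, and let $\hat E^h(t)$ interpolate the values $\hat E^h(y_n)$ affinely.

By \eqref{edb} or \eqref{step2}, there is $M$ with $y^h(t)\in\sS_{h,M}$ on $[0,T+1]$, and $m_h$ is bounded in $L^2(0,T+1)$. By \eqref{lip}, $\|\partial_t\hat E^h\|_2\le Cm_h$. Along a subsequence, $m_h\wto m$ in $L^2(0,T)$ and $\hat E^h\wto\tilde E$ in $W^{1,2}(0,T;L^2(\Omega))$. It follows that $E^h(y^h(t))\wto\tilde E(t)$ for every $t\in[0,T]$. In the discrete case the same holds for the preceding iterate. By Proposition \ref{comp}, $\tilde E(t)\in\cM$, and $\tilde E(0)=E_0$. In particular, $\partial_t\tilde E\in T_{\tilde E}$ a.e.

\emph{Step 3: Proof of {\rm(ii)}.} Put $V=\partial_t\tilde E+\Pi_{\tilde E}\nabla\phi_0(\tilde E)\in L^2(0,T;\cH)$, so that $V(t)\in T_{\tilde E(t)}$ a.e. Define
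\[
e_h(t)=\frac{\langle\partial_t\hat E^h(t),V(t)\rangle_D+\dd\phi_0(\tilde E(t))V(t)}{1+m_h(t)} .
\]
We claim that $e_h(t)\to0$ for a.e.\ $t$. In the discrete case this is Theorem \ref{EL}(i). In the continuous case, for a.e.\ $t$ we can use Lemma \ref{abstract}(i) to choose $\tau_h\le h$ with two properties. First, $y^h(t+\tau_h)$ is a $(\tau_h,h/(1+r_h))$-step from $y^h(t)$. Second, the two difference quotients in Theorem \ref{EL}(i) are within $h$ of $m_h(t)$ and $\partial_t\hat E^h(t)$. As $\cD_h(y^h(t+\tau_h),y^h(t))\le C\sqrt{\tau_h}$, the strains at time $t+\tau_h$ also converge weakly to $\tilde E(t)$. Theorem \ref{EL}(i) again proves the claim.

Since $|e_h(t)|\le C\|V(t)\|_D$, dominated convergence gives $e_h\to0$ in $L^2(0,T)$. Therefore
\[
\int_0^T\|V\|_D^2\,\dd t=\lim_{h\to0}\int_0^Te_h\,(1+m_h)\,\dd t=0 .
\]
So $\tilde E$ solves \eqref{ode}, and $\tilde E=E$ by uniqueness. Hence no subsequence is needed. The convergence of $\bp_h$ follows from Proposition \ref{comp}.

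\emph{Step 4: Proof of {\rm(iii)}.} Lemma \ref{lsc} and the triangle inequality give $\|E(t)-E(s)\|_D\le\int_s^tm$ for $s<t$. Thus $m\ge\|\partial_tE\|_D$ a.e. In the continuous case, \eqref{edb} yields
\begin{equation}\label{limsup}
\limsup_{h\to0}\phi_h(y^h(t))\le\phi_0(E_0)-\int_0^t\|\partial_tE\|_D^2\,\dd s=\phi_0(E(t)).
\end{equation}
In the discrete case, put $\cG^h=\cG_{h,\tau_h}(y_{n-1})$ on $((n-1)\tau_h,n\tau_h]$. Summing \eqref{step2} gives
\[
\phi_h(y^h(t))+\int_0^t\big(\tfrac12m_h^2+\cG^h\big)\,\dd s\le\phi_h(y_0^h)+(t+1)\kappa_h .
\]
Theorem \ref{EL}(ii), Fatou's lemma, and \eqref{ode} lead to \eqref{limsup} again. Lemma \ref{lsc} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We use the following result on plates \cite[Lemmas 1 and 2]{FJM06}. Consider deformations of a plate of thickness $t\to0$ whose distance from $SO(3)$ is $O(\eps)$ in $L^2$ of the rescaled domain, where $\eps/t\to0$ and $\eps/t^2\to\lambda_*\in(0,\infty]$. Then the in-plane part of any weak limit of the scaled strains has the form $\bar E-x_3\nabla^2v$, with $v\in W^{2,2}$. Moreover, for some in-plane field $u\in W^{1,2}$,
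\[
\bar E=\sym\nabla u+\tfrac{\lambda_*}2\nabla v\otimes\nabla v\quad\text{if }\lambda_*<\infty,\qquad0=\sym\nabla u+\tfrac12\nabla v\otimes\nabla v\quad\text{if }\lambda_*=\infty .
\]

Let $x_*$ be a Lebesgue point of $x_1\mapsto E(x_1,\cdot)\in L^2(\omega)$. Choose multiples $\varrho_h\to0$ of $h$ with $\varrho_h\ge\|E^h-E\|_2$. The mean of $\|E^h(x_1,\cdot)-E(x_*,\cdot)\|_{L^2(\omega)}^2$ over $(x_*,x_*+\varrho_h)$ tends to zero. Hence so does its mean over some subinterval of length $h$.

Dilate this piece of the beam by $1/h$. It becomes a unit square plate of thickness $t=\delta_h/h$, with $\eps_h/t=\eta_h\to0$ and $\eps_h/t^2=h^2r_h$. Its strains converge to $E(x_*,\cdot)$. By \eqref{H}, the field $\bar E$ is independent of $x_1$, the entry $\bar E_{11}$ is affine in $x_2$, and $\det\nabla^2v=-(k_3g_3+k_4^2)(x_*,\cdot)$.

The operator $X\mapsto\partial_2^2X_{11}+\partial_1^2X_{22}-2\partial_1\partial_2X_{12}$ annihilates $\bar E$ and $\sym\nabla u$, and it maps $\frac12\nabla v\otimes\nabla v$ to $-\det\nabla^2v$. Thus $\det\nabla^2v=0$ in both cases.

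Finally, $r=\infty$ here, so $k_3\not\equiv0$ on $\cM$ by \eqref{slack}. Adding a small constant to $g_3$ preserves $\cM$ and destroys the identity $k_3g_3+k_4^2=0$.
\end{proof}

\appendix
\section{Comparison with the setting of Friedrich and Machill}\label{app}

Let $r<\infty$ and $\zeta_h/\eps_h^2\to\infty$. The variables of \cite{FM} are
\[
u^h=\Big(\frac{y_1-x_1}{\eps_h},\frac{y_2-hx_2}{\eps_h/h},\frac{y_3-\delta_hx_3}{\sigma_h}\Big),\qquad\theta^h=\frac{d_2\cdot e_3-d_3\cdot e_2}{2\sigma_h}.
\]
The boundary condition there is $u^h=(\hat\xi_1-x_2\hat\xi_2'-x_3\hat\xi_3',\hat\xi_2,\hat\xi_3)$ on $\Gamma$. It has the form \eqref{bc} with $R_\pm^h=\exp(\frac{\eps_h}h\hat\xi_2'J_{21}+\sigma_h\hat\xi_3'J_{31})$, because $\sigma_h^2\le C\eps_h$. The limiting boundary values are $\bp^\pm=(\hat\xi_1,\hat\xi_2,\hat\xi_3,\hat\xi_2',\hat\xi_3',0)(\pm l/2)$.

\begin{lemma}\label{topo}
In this setting, let $y^h\in\sS_{h,M}$ and $E^h(y^h)\wto E$. Then $\theta^h\wto\theta$ in $W^{1,2}(I)$. If the strains converge strongly, then $u^h\to u:=(\xi_1-x_2\xi_2'-x_3\xi_3',\xi_2,\xi_3)$ strongly in $W^{1,2}(\Omega;\R^3)$.
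\end{lemma}

\begin{proof}
The first claim follows from $\|d_j'\|_2\le C\sigma$, $\|d_j-Re_j\|_2\le C\eta$, and Lemma \ref{kinlem}.

By \eqref{en}, $\|\nabla_h^2y\|_p\to0$, so $\|F-\Id\|_\infty\to0$ by Morrey's inequality. Project $\hat R$ onto the ball of radius $\|F-\Id\|_\infty$ around $\Id$. This preserves \eqref{rig} and gives $\|F-\hat R\|_4^2=o(\eps)$. The fields $(\hat R-\Id)/\sigma$ are bounded in $W^{1,2}$ and tend to $A$, so they converge in $L^4$. Hence $(F-\Id)/\sqrt\eps\to\sqrt r\,A$ in $L^4$. The identity
\[
2\sym(F-\Id)=2\eps E^h+\eps^2(E^h)^2-(F-\Id)^\top(F-\Id)
\]
now shows that $\eps^{-1}\sym(F-\Id)\to E-\frac r2A^\top A$ in $L^2$. The $11$-entry of the limit is $\partial_1u_1$. All other entries of $\sym\nabla u^h$ are bounded by $h\eps^{-1}|\sym(F-\Id)|$. Thus $\sym\nabla(u^h-u)\to0$ in $L^2$. Since $u^h=u$ on $\Gamma$, Korn's inequality concludes the proof.
\end{proof}

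The initial data of \cite{FM} have converging displacements and twists, with strain measures $k$, say. Their energies tend to $\phi_0(\mathsf P_Wk)$. By Proposition \ref{comp} and Lemmas \ref{lsc} and \ref{topo}, every weak limit $E_0$ of their strains satisfies $k[E_0]=k$ and $\phi_0(E_0)\le\phi_0(\mathsf P_Wk)$. Hence $E_0=\mathsf P_Wk$ is relaxed, and Theorem \ref{main}(iii) applies. For arbitrary $Q_W$ and $Q_D$, the whole sequence of solutions therefore converges, in the topology of \cite[Theorem 2.3]{FM}, to a solution of \eqref{intro1d}.

\end{document}
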